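\documentclass[letterpaper]{article}
\usepackage[totalwidth=420pt,totalheight=625pt]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Cl}{\mathit{Cl}}
\newcommand{\size}[1]{\lVert #1\rVert}
\newcommand{\sel}{\mathit{sel}}
\newcommand{\ok}{\mathit{ok}}

\title{Answer-Set Programming with Weight Constraints\\ and Bounded Treewidth: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The main theorem of Pichler, R\"ummele, Szeider and Woltran states that the consistency of a program $\Pi$ with cardinality constraints can be decided in time $O(2^{6w}w!\,k^{4w}\size{\Pi})$, where $w$ is the treewidth and $k$ is the largest bound in a constraint. Their algorithm has eight node types and an invariant with ten conditions. We give a proof with one update rule and two short lemmas, which also handles weights directly. It attains the stated bound whenever no constraint serves both as a head and in a body. For the remaining programs, the original proof fails and the statement needs a correction. We prove it with $(2w+1)!$ in place of $w!$, and show that $w!$ would refute the strong exponential time hypothesis for clauses of unbounded width.
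\end{abstract}

\section{Introduction}

Cardinality and weight constraints allow an answer-set program to count and to add up costs~\cite{NSS}. Deciding whether a program with cardinality constraints (PCC) or weight constraints (PWC) has an answer set is NP-complete. Pichler, R\"ummele, Szeider and Woltran~\cite{PRSW} studied this \emph{consistency problem} for programs whose incidence graph has small treewidth $w$. Their central result (Theorem~16; we use the numbering of the arXiv version) is an algorithm for PCCs with running time
\begin{equation}\label{eq:old}
O(2^{6w}\,w!\,k^{4w}\cdot\size{\Pi}),
\end{equation}
where $k$ is the largest bound in a constraint and a tree decomposition is given.

The aim of this paper is a short proof. We describe an answer set by a single list, which records what is derived and in which order. Each vertex of the incidence graph can check its part of this list from at most three sums over its incident edges. Such a problem is solved by removing the leaves of the tree decomposition one at a time.

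\paragraph{Main results of the paper.}
Call a constraint \emph{dual} if it is the head of some rule and also belongs to the body of some rule.
\begin{itemize}
\item If each bag holds at most $d$ dual constraints, we decide the consistency of PWCs in time $O(2^{6w}(w+d)!\,k^{4w}\size{\Pi})$. For $d=0$ this is~\eqref{eq:old}, and for all programs the dependence on $k$ and $\size{\Pi}$ is that of~\eqref{eq:old}. The other tractability results of~\cite{PRSW} follow at once.
\item For $d>0$ we do not obtain the factor $w!$ of~\eqref{eq:old}, only $(w+d)!\le(2w+1)!$. The proof in~\cite{PRSW} does not obtain it either: it fails on a program with two rules (Example~\ref{ex}). We show that~\eqref{eq:old} for all PCCs would solve CNF satisfiability with $n$ variables and $m$ clauses in time $2^{n/2+o(n)}m^{O(1)}$.
\item We also give a direct proof of the W[1]-hardness result of~\cite{PRSW}.
\end{itemize}

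\paragraph{Structure of the paper.}
Section~\ref{s:back} fixes the notation. Section~\ref{s:dp} contains the entire proof of the main theorem, and Section~\ref{s:ext} lists its consequences. The lower bounds are in Section~\ref{s:hard}; the main theorem does not depend on them. Earlier work is discussed in Section~\ref{s:disc}, and Section~\ref{s:concl} concludes.

\section{Background}\label{s:back}

\paragraph{Weight constraint programs.}
A PWC $\Pi=(A,\mathcal C,\mathcal R)$ consists of atoms, constraints and rules, and $\size{\Pi}$ is the length of its encoding. A constraint $c$ has a set $\Cl(c)$ of literals with positive integer weights, a lower bound $l(c)\ge0$, and an upper bound $u(c)$, which is $\infty$ if omitted. In a PCC all weights are~1. We write $a\in\Cl(c)$ if the atom $a$ occurs positively in $c$. A rule $r$ has a head $H(r)\in\mathcal C$ and a body $B(r)\subseteq\mathcal C$. It is a \emph{fact} if its body is empty. For $I,J\subseteq A$ let
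\[
W(c,J,I)=\sum_{(a,j)\in\Cl(c),\ a\in J}j\ +\sum_{(\neg a,j)\in\Cl(c),\ a\notin I}j .
\]
Write $J\models_I c$ if $W(c,J,I)\ge l(c)$ and $W(c,I,I)\le u(c)$. This relation is monotone in $J$, and $I\models_I c$ is ordinary satisfaction, written $I\models c$. A set of constraints is satisfied if each of its members is. The set $I$ is a model of $\Pi$ if $I\models B(r)$ implies $I\models H(r)$ for every rule $r$.

\paragraph{Stable model semantics.}
The reduct $\Pi^I$~\cite{NSS} evaluates the upper bounds and the negative literals of each body in $I$. Each remaining rule derives the atoms of $I$ that occur positively in its head. In our notation, $J$ is a model of $\Pi^I$ exactly if, for every rule $r$,
\begin{equation}\label{eq:red}
J\models_I B(r)\quad\Longrightarrow\quad I\cap\Cl(H(r))\subseteq J .
\end{equation}
An \emph{answer set} is a model $I$ of $\Pi$ such that no proper subset of $I$ is a model of $\Pi^I$.

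\paragraph{Treewidth and constraint-width.}
The \emph{incidence graph} has the vertex set $V=A\cup\mathcal C\cup\mathcal R$. It joins each constraint to the atoms that occur in it and to the rules in which it occurs. A \emph{tree decomposition} is a tree with a bag $\chi(t)\subseteq V$ at each node $t$, such that every edge lies in a bag and the bags containing any given vertex form a nonempty subtree. Its \emph{width} is the largest bag size minus one, and the \emph{treewidth} is the least possible width. As in~\cite{PRSW}, the algorithm receives a decomposition with $O(\size{\Pi})$ nodes. The \emph{constraint-width} is the largest finite bound in $\Pi$.

\section{Dynamic Programming Approach}\label{s:dp}

Fix a PWC $\Pi$ of constraint-width at most $k$, where $k\ge1$.

\paragraph{Derivations.}
Each vertex owns at most two \emph{events}. An atom or a rule is its own event. A constraint $c$ owns an event $c^b$ if it occurs in a body, and an event $c^h$ if it is a head. Thus only dual constraints own two.

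A \emph{list} over $S\subseteq V$ is a sequence of distinct events owned by vertices of $S$; it need not contain all of them. For $S'\subseteq S$, the list $L|_{S'}$ is the subsequence of $L$ formed by the events of $S'$. We say that $\alpha$ \emph{precedes} $\beta$, written $\alpha\prec\beta$, if $\alpha$ is listed and $\beta$ is either listed later or not listed at all.

\begin{definition}\label{def:der}
Let $I\subseteq A$ and let $L$ be a list over $V$. The following events are \emph{enabled}:
\begin{itemize}
\item[(E1)] $c^b$, if $\{a\in A: a\prec c^b\}\models_I c$;
\item[(E2)] a rule $r$, if $c^b\prec r$ for all $c\in B(r)$;
\item[(E3)] $c^h$, if $r\prec c^h$ for some rule $r$ with head $c$;
\item[(E4)] an atom $a\in I$, if $c^h\prec a$ for some head $c$ with $a\in\Cl(c)$.
\end{itemize}
The list is \emph{closed for $I$} if the listed events are exactly the enabled ones. It is a \emph{derivation of $I$} if, in addition, all atoms of $I$ are listed and $I\models c$ for every listed $c^h$.
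\end{definition}

\begin{lemma}\label{lem:der}
A set $I\subseteq A$ is an answer set if and only if it has a derivation.
\end{lemma}

\begin{proof}
A list closed for $I$ always exists. Start with the empty list, and append an enabled unlisted event as long as there is one. Appending an event changes neither its predecessors nor those of the events before it, so the result is closed.

Let $L$ be any list closed for $I$, and let $J\subseteq I$ be the set of its atoms. It suffices to show that $I$ is an answer set if and only if $L$ is a derivation of $I$. Conditions (E1)--(E4) are monotone in the set of predecessors, and an unlisted event is preceded by all listed events. So an event is listed if and only if its condition holds with ``precedes it'' replaced by ``is listed''. By (E1)--(E3),
\begin{equation}\label{eq:heads}
c^h\text{ is listed}\iff c=H(r)\text{ for some rule $r$ with }J\models_I B(r).
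\end{equation}
Together with (E4), this shows that $J$ satisfies~\eqref{eq:red}.

Let $J'$ be any model of $\Pi^I$, and suppose that $a$ is the first listed atom outside $J'$. By (E4), (E3) and (E2), there is a rule $r$ with $a\in\Cl(H(r))$ and $c^b\prec a$ for all $c\in B(r)$. All atoms preceding these events $c^b$ lie in $J'$. Hence $J'\models_I B(r)$ by (E1), and~\eqref{eq:red} gives $a\in J'$, a contradiction. So $J$ is the least model of $\Pi^I$.

Therefore no proper subset of $I$ is a model of $\Pi^I$ if and only if $J=I$. In that case, \eqref{eq:heads} shows that $I$ is a model of $\Pi$ if and only if $I\models c$ for every listed $c^h$.
\end{proof}

\begin{example}\label{ex}
Let $c_1=(\{(a,1)\},1,1)$ and $c_2=(\{(b,1)\},1,1)$, where the last two entries are the bounds. Let $r_1$ be the fact with head $c_1$, and let $r_2$ be the rule $c_2\leftarrow c_1$. The only model $\{a,b\}$ is an answer set, with derivation
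\[
r_1,\ c_1^h,\ a,\ c_1^b,\ r_2,\ c_2^h,\ b .
\]
The dual constraint $c_1$ appears once before $a$ and once after it. The partial solutions of~\cite[Definition~6]{PRSW} give each constraint a single position. At the root, their condition~5 forces $c_1<a$ and makes $c_2$ a derivation head. Conditions 10, 9 and~6 then make $c_1$ a derivation body constraint, so conditions 8 and~4 force $a<c_1$. Hence this consistent program has no partial solution, contrary to~\cite[Proposition~7]{PRSW}.
\end{example}

\paragraph{Counters.}
Let $L$ be a list over $V$, and let $I$ be the set of its atoms. We introduce one counter for each event and one more for each constraint. A counter is owned by the corresponding vertex, and it is \emph{capped}: values above the cap are replaced by the cap.
\begin{center}
\begin{tabular}{llcl}
counter & value & cap & test on the capped vector $x$\\ \hline
$c$ & $W(c,I,I)$ & $k+1$ & $c^h$ listed $\Rightarrow l(c)\le x(c)\le u(c)$\\
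$c^b$ & $W(c,\{a:a\prec c^b\},I)$ & $k$ & listed $\Leftrightarrow x(c^b)\ge l(c)$, $x(c)\le u(c)$\\
$r$ & $|\{c\in B(r):c^b\not\prec r\}|$ & $1$ & listed $\Leftrightarrow x(r)=0$\\
$c^h$ & $|\{r:H(r)=c,\ r\prec c^h\}|$ & $1$ & listed $\Leftrightarrow x(c^h)=1$\\
$a$ & $|\{c:a\in\Cl(c),\ c^h\prec a\}|$ & $1$ & listed $\Rightarrow x(a)=1$
\end{tabular}
\end{center}
A vertex $v$ \emph{accepts} $(L,x)$ if the tests of its counters hold. This depends only on $L|_{\{v\}}$ and on the entries of $x$ owned by $v$. The tests restate Definition~\ref{def:der}, and the caps do not affect any comparison. Thus $L$ is a derivation if and only if every vertex accepts $(L,\gamma(L))$, where $\gamma(L)$ is the vector of capped values.

Each value is a sum with one term for each edge at its owner, and the term of an edge $e$ is determined by $L|_e$. Write $\oplus$ for coordinatewise addition followed by capping, which is associative and commutative. Then
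\begin{equation}\label{eq:sum}
\gamma(L)=\bigoplus_{e}\gamma_e(L|_e),
\end{equation}
where the vector $\gamma_e(L|_e)$ is zero outside the counters of the two ends of $e$. For sets of vectors, put $X\oplus Y=\{x\oplus y:x\in X,\ y\in Y\}$.

\paragraph{Removing a leaf.}
Root the tree decomposition at an extra node with an empty bag.

\begin{definition}
A \emph{table} $\tau_t$ at a node $t$ maps each list over $\chi(t)$ to a set of capped vectors that are zero outside the counters of $\chi(t)$. Given a table at every node, a \emph{solution} consists of a list $L$ over the union $U$ of the bags and of vectors $x_t\in\tau_t(L|_{\chi(t)})$, such that every vertex of $U$ accepts $(L,\bigoplus_t x_t)$.
\end{definition}

Assign each edge to one node whose bag contains it. Initially, let the only element of $\tau_t(L)$ be the $\oplus$-sum of $\gamma_e(L|_e)$ over the edges $e$ assigned to $t$. By~\eqref{eq:sum} and Lemma~\ref{lem:der}, a solution exists if and only if $\Pi$ is consistent.

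The algorithm repeats one step. Take a leaf $t$ with parent $t'$, and put $S=\chi(t)\cap\chi(t')$ and $F=\chi(t)\setminus S$. Let $x|_S$ be $x$ with all counters outside $S$ set to zero. For each list $K$ over $S$, compute
\[
\mu(K)=\{\,x|_S:\ x\in\tau_t(L)\text{ for some $L$ with }L|_S=K,\text{ and all }v\in F\text{ accept }(L,x)\,\}.
\]
Then replace every entry $\tau_{t'}(L')$ by $\tau_{t'}(L')\oplus\mu(L'|_S)$, and delete $t$.

\begin{lemma}\label{lem:step}
A solution exists before this step if and only if one exists after it.
\end{lemma}

\begin{proof}
The vertices of $F$ lie in no other bag, so only $x_t$ contributes to their counters. Given a solution before the step, restrict its list to $U\setminus F$ and replace $x_{t'}$ by $x_{t'}\oplus x_t|_S$. This is a solution after the step.

Conversely, take a solution after the step, with list $L_0$. Its vector at $t'$ has the form $y\oplus x|_S$. Here $y$ belongs to the old entry $\tau_{t'}(L_0|_{\chi(t')})$, and $x\in\tau_t(L)$ for a list $L$ with $L|_S=L_0|_S$ such that all of $F$ accepts $(L,x)$. Go through the events of $F$ in $L$ from left to right. Insert each into $L_0$ directly after the event that stands just before it in $L$, or at the front if there is none. The resulting list restricts to $L_0$ on $U\setminus F$ and to $L$ on $\chi(t)$. Choose $y$ at $t'$ and $x$ at $t$, and keep the other vectors. The vertices of $F$ now see the same data as in $(L,x)$, and all others see the same data as in the given solution. So all vertices accept.
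\end{proof}

\begin{theorem}\label{thm:main}
Let $w,k\ge1$. Let a PWC $\Pi$ of constraint-width at most $k$ be given with a tree decomposition of width $w$ in which each bag has at most $d\le w+1$ dual constraints. Then the consistency of $\Pi$ can be decided in time
\[
O(2^{6w}\,(w+d)!\,k^{4w}\cdot\size{\Pi}).
\]
The bound also holds with $k^{2w+3}$ in place of $k^{4w}$.
\end{theorem}

\begin{proof}
Remove leaves until only the root remains. Its table has one entry. By Lemma~\ref{lem:step}, this entry is nonempty if and only if $\Pi$ is consistent.

It remains to bound the time. A bag owns at most $w+d+1$ events, so it has fewer than $3(w+d+1)!$ lists. Encode a vector over a bag as an integer in mixed radix, with radix $2\kappa+1$ for a counter of cap $\kappa$. Two codes then add without carries. The radices of a constraint multiply to at most $3(2k+1)(2k+3)\le45k^2$, and an atom or a rule has radix~3. So all codes are less than $N=45^{w+1}k^{2q}$, where $q\le w+1$ is the largest number of constraints in a bag.

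Store a set of vectors as a polynomial of degree less than $N$ with coefficients 0 and~1. To obtain $X\oplus Y$, multiply the two polynomials, decode the exponents of the nonzero terms, and cap them. Such a product takes time $N(\log N)^{O(1)}$~\cite{SS}. Setting up a table and computing $\mu$ each take one pass over a table. So every node costs $(w+d+1)!\,N\,(w\log 2k)^{O(1)}$. Since $45^w w^{O(1)}=O(2^{6w})$ and $(\log 2k)^{O(1)}=O(k)$, the total time is
\[
O(2^{6w}\,(w+d)!\,k^{2q+1}\cdot\size{\Pi}).
\]
We have $2q+1\le 2w+3$, which is at most $4w$ if $w\ge2$. If $w=1$, the incidence graph is a forest, and we use a decomposition whose bags are edges or single vertices. No two constraints are adjacent, so $q\le1$ and $2q+1\le4w$ again.
\end{proof}

Fast multiplication serves only to reach the exact bound. Adding all pairs of vectors takes $N^2=2^{O(w)}k^{4w+4}$ additions per list, which suffices for the tractability results below.

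\section{Extensions}\label{s:ext}

Theorem~\ref{thm:main} allows arbitrary weights, so the translation of weights into cardinalities in~\cite[Theorem~17]{PRSW} is not needed. For fixed $w$, a tree decomposition of width at most $w$ can be found in linear time if one exists~\cite{Bod}. We obtain the following for all programs, with or without dual constraints.

\begin{corollary}
For fixed treewidth $w$, consistency is decidable
\begin{itemize}
\item[(a)] in linear time for PWCs of bounded constraint-width;
\item[(b)] in time $O(\size{\Pi}^{2w+4})$ for PCCs and for PWCs with unary weights.
\end{itemize}
\end{corollary}

\begin{proof}
Part~(a) is immediate. For~(b), let $\Sigma\le\size{\Pi}$ be the total weight in a constraint. Lowering its finite bounds to at most $\Sigma+1$ changes no comparison. So we may take $k\le\size{\Pi}+1$.
\end{proof}

\begin{corollary}
Within the time bounds of Theorem~\ref{thm:main}, one can decide whether a given atom $a$ belongs to some answer set, and whether it belongs to all answer sets.
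\end{corollary}

\begin{proof}
Add to the test of $a$ the requirement that $a$ is listed or, to search for an answer set without $a$, that it is not listed. Lemma~\ref{lem:step} is unaffected.
\end{proof}

\section{Hardness}\label{s:hard}

In this section all weights are~1, and we omit them from the notation.

\paragraph{The exponent of $k$.}
The exponent of $k$ must grow with $w$ unless $\mathrm{FPT}=\mathrm{W}[1]$. In~\cite{PRSW} this is deduced from the hardness of a graph orientation problem. It also follows directly from \textsc{Clique}, which is W[1]-complete when parameterized by the size of the clique~\cite{DF}.

\begin{theorem}[{\cite[Theorem~19]{PRSW}}]\label{thm:w1}
With treewidth as the parameter, deciding the consistency of PCCs is $\mathrm{W}[1]$-hard.
\end{theorem}

\begin{proof}
Suppose we seek a clique of size $h\ge2$ in a graph on $\{1,\dots,n\}$. For each $i\le h$, take a set $X_i$ of $n$ atoms. For all $i<j\le h$ and every ordered pair $(v,v')$ of adjacent vertices, take a selector atom $e$ with $v$ left copies and $v'$ right copies. All rules are facts. Their heads are $(\{a\},0,1)$ for each atom $a$, then $(\{e,\neg y\},1,1)$ for each copy $y$ of a selector $e$, and finally three \emph{large} constraints for each pair $i<j$:
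\begin{itemize}
\item exactly one selector of this pair is true;
\item among the left copies of this pair and the negated atoms of $X_i$, exactly $n$ are true;
\item among the right copies of this pair and the negated atoms of $X_j$, exactly $n$ are true.
\end{itemize}
The first kind of fact makes every model stable, and the second makes each copy equal to its selector. The large constraints then say that, for all $i<j$, the numbers of true atoms in $X_i$ and $X_j$ are adjacent vertices. So the program is consistent if and only if the clique exists. Deleting the large constraints leaves a forest, so the treewidth is at most $3\binom h2+1$.
\end{proof}

\paragraph{The factorial.}
CNF-SETH~\cite{Cygan} is the hypothesis that, for every $\varepsilon>0$, no algorithm decides the satisfiability of CNF formulas with $n$ variables and $m$ clauses of unbounded width in time $2^{(1-\varepsilon)n}m^{O(1)}$. It remains open after the recent refutations of the corresponding hypotheses for bounded clause width~\cite{MIT}.

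\begin{theorem}\label{thm:lb}
From a CNF formula with $n$ variables one can construct, in polynomial time, a PCC of constraint-width~2 and a tree decomposition of width $w=(1+o(1))\,n/(2\log_2 n)$, such that the program is consistent if and only if the formula is satisfiable.
\end{theorem}

Here $w^w=2^{n/2+o(n)}$. So the bound~\eqref{eq:old} for all PCCs would decide satisfiability in time $2^{n/2+o(n)}m^{O(1)}$, and even a running time of $w^{(2-\varepsilon)w}\size{\Pi}^{O(1)}$ for $k=2$ would refute CNF-SETH. For constant $k$, Theorem~\ref{thm:main} gives $w^{(2+o(1))w}\size{\Pi}$, which matches this.

\begin{proof}
We encode the values of a group of variables by the moment at which a signal is derived. One dual constraint carries two such signals.

Assume that $n$ is large and that no clause is empty. Let $D$ be the largest power of two not exceeding $n/(\log_2 n)^2$, and let $p=\lceil n/(2\log_2D)\rceil$. After adding dummy variables, split the variables into $2p$ groups of size $\log_2D$. Identify the assignments of group $g$ with the \emph{slots} in $S_g$, where $S_g=\{1,\dots,D\}$ for $g\le p$ and $S_g=\{D+1,\dots,2D\}$ for $g>p$.

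There are $T=2pDm$ rounds, which run through the $m$ clauses cyclically. For each round $j$ and each $i\le p$, let $c_i^j=(\{x_i^j,y_i^j\},1,2)$ with new atoms $x_i^j,y_i^j$, and put
\[
\mathit{in}_i^j=x_i^j,\qquad \mathit{out}_i^j=c_i^j,\qquad
\mathit{in}_{p+i}^j=c_i^j,\qquad \mathit{out}_{p+i}^j=y_i^j .
\]
In a rule, a literal $\ell$ stands for the constraint $(\{\ell\},1,1)$. The rules are as follows, where $s\in S_g$ in (P1)--(P4).
\begin{itemize}
\item[(P1)] For all $j,g$, a fact stating that exactly one atom $\sel^j_{g,s}$ is true.
\item[(P2)] For all $j$, a fact stating that at least one atom $\sel^j_{g,s}$ is true, among those for which the assignment $s$ to group $g$ satisfies the clause of round $j$.
\item[(P3)] $\mathit{in}_g^j\leftarrow \sel^j_{g,s},\,z_s$ for all $j,g,s$.
\item[(P4)] $\ok^j_{g,s}\leftarrow\neg\sel^j_{g,s}$ and $\ok^j_{g,s}\leftarrow\mathit{out}_g^{j-1}$ for all $j\ge2$ and all $g,s$.
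\item[(P5)] The fact $z_1$, and $z_{s+1}\leftarrow z_s,\,\{\ok^j_{g,s}:j\ge2,\ s\in S_g\}$ for $1\le s\le 2D$.
\item[(P6)] $(\emptyset,1,1)\leftarrow\neg z_{2D+1}$, which forces $z_{2D+1}$ to be true.
\end{itemize}

\emph{Claim 1. If the formula is satisfiable, the program is consistent.}
Let the slots $s_g$ describe a satisfying assignment. Let $I$ contain the atoms $\sel^j_{g,s_g}$ and all atoms $z$, $\ok$, $x$, $y$. This is a model. Let $J\subseteq I$ be a model of $\Pi^I$. It contains $z_1$ and, by (P1), all $\sel^j_{g,s_g}$. Suppose $z_s\in J$ with $s\le 2D$. If $s\ne s_g$, the first rule of (P4) gives $\ok^j_{g,s}\in J$. If $s=s_g$, then (P3) gives $J\models_I\mathit{out}_g^{j-1}$, and the second rule of (P4) applies. Hence $z_{s+1}\in J$. By induction, $J$ contains all atoms $z$ and $\ok$, and by (P3) all atoms $x$ and $y$. So $J=I$.

\emph{Claim 2. If the program is consistent, the formula is satisfiable.}
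Take a derivation of an answer set $I$, and let $s_g^j$ be the slot selected for group $g$ in round $j$. By (E1)--(E4), every $a\in I$ occurs positively in the head of a rule $r$ with $\{a':a'\prec a\}\models_I B(r)$. So (P5) and (P6) give $z_1\prec\dots\prec z_{2D+1}$, with all these atoms listed.

Fix $j\ge2$ and $g\in\{i,p+i\}$, and let $s=s_g^j$. The atom $\ok^j_{g,s}$ precedes $z_{s+1}$ and can only come from the second rule of (P4). It is therefore preceded by $y_i^{j-1}$ if $g=p+i$, and by $x_i^{j-1}$ or $y_i^{j-1}$ if $g=i$. These two atoms come from (P3). Thus $y_i^{j-1}$ is preceded by the atom $z$ with index $s_{p+i}^{j-1}$, and $x_i^{j-1}$ by the one with index $s_i^{j-1}$ or $s_{p+i}^{j-1}$. Since $s_i^{j-1}<s_{p+i}^{j-1}$, in every case the atom $z$ with index $s_g^{j-1}$ precedes $z_{s+1}$. Hence $s_g^{j-1}\le s_g^j$.

The selected slots therefore change fewer than $2pD$ times in total. So they are constant during one of the $2pD$ disjoint blocks of $m$ consecutive rounds. By (P2), they describe an assignment satisfying all clauses.

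\emph{Claim 3. There is a tree decomposition of width $p+O(D)$.}
Let $Z$ consist of the atoms $z_s$, their one-literal constraints, the constraint $(\emptyset,1,1)$, and the rules (P5) and (P6). Let $G_i^j$ consist of the following, for $g\in\{i,p+i\}$: the atoms $\sel^j_{g,s}$, $\ok^j_{g,s}$, $x_i^j$, $y_i^{j-1}$ and their one-literal constraints; the rules (P1), (P3), (P4) for $j$ and $g$; and the heads of these rules (P1). Objects with superscript 0 are omitted, and $y_i^T$ is added to $G_i^T$. Each of these sets has $O(D)$ vertices. The neighbors of $G_i^j$ outside it lie in $Z$ or among $c_i^{j-1}$, $c_i^j$ and the head of (P2) for round $j$. For each pair $(j,i)$, form a bag from $Z$, $G_i^j$, that rule (P2) and its head, and
\[
c_1^j,\dots,c_i^j,\ c_i^{j-1},\dots,c_p^{j-1}.
\]
In lexicographic order, these bags form a path decomposition of the claimed width.

Finally, $p=(1+o(1))\,n/(2\log_2n)$ and $D=o(p)$, which gives the stated value of $w$.
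\end{proof}

\section{Discussion}\label{s:disc}

The closest earlier work is~\cite{PRSW} itself, from which we take the ideas of ordering the elements of a bag and of keeping two weight counters per constraint. Our proof is shorter for two reasons. First, one list replaces the separate sets of true atoms, satisfied constraints, satisfied rules and derivation witnesses. Treating unlisted events as last lets the same conditions express both satisfaction and foundedness. Second, we never describe what a table means in terms of the subtree below it. We only show that one step preserves solvability, and this replaces the soundness and completeness proofs for eight node types. The separate proof of linear-time tractability through Courcelle's theorem also becomes unnecessary.

The individual techniques are known. Characterizations of answer sets by orderings go back to Fages~\cite{Fages}, and to Liu~\cite{Liu} for weight constraints. Ben-Zwi et al.~\cite{BHLN} combine activation orders with threshold counters for target set selection. Our update is an instance of bucket elimination~\cite{Dechter}, and fast convolution is a standard way to combine tables~\cite{vR}. Theorem~\ref{thm:w1} uses the edge selection technique of Fellows et al.~\cite{FHRV}. In Theorem~\ref{thm:lb}, the grouping of variables and the repetition of clauses follow Lokshtanov, Marx and Saurabh~\cite{LMS}; Lampis~\cite{Lampis} proves a sharp bound of the same type for coloring.

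Among later algorithms for answer-set programs, that of Fichte et al.~\cite{FHMW} handles weight rules together with disjunction, in time double exponential in the treewidth. Those of Fichte and Hecher~\cite{FH,Hecher} use local orderings on the primal graph of programs without weight constraints. We know of no earlier treatment of the difficulty caused by dual constraints.

\section{Conclusion}\label{s:concl}

The tractability results of~\cite{PRSW} follow from one characterization of answer sets and one elimination step. The stated running time holds for programs without dual constraints. For general programs it holds with a larger factorial, whose growth rate is optimal under CNF-SETH. We leave open whether the coefficient 2 of $w$ in the exponent of $k^{2w+3}$ can be reduced.

\end{document}
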